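\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ann}{\operatorname{Ann}}

\begin{document}

\title[2-Local derivations on matrix algebras over arbitrary rings]
{2-Local derivations on matrix algebras over arbitrary rings and on algebras with idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every unital ring or algebra $\A$ and every $n\geq 2,$ each 2-local derivation from $M_n(\A)$ into an arbitrary bimodule is a derivation. This solves a problem of Ayupov and Kudaybergenov. If $\A$ is an algebra, possibly without unit, over a field with at least four elements, then all 2-local derivations on $M_n(\A),$ $n\geq 2,$ are derivations if and only if $\A^2=\A$ or $\A$ has zero annihilator. The method also applies to prime rings with a nontrivial idempotent and to unital extensions of $AW^\ast$-algebras without abelian summands.
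\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be an associative algebra over a commutative unital ring $K$ and let $\M$ be an $\A$-bimodule, both actions being $K$-bilinear. Rings are included as the case $K=\mathbb{Z}.$ A \textit{derivation} from $\A$ into $\M$ is a $K$-linear map $D$ satisfying $D(xy)=D(x)y+xD(y).$ A map $\Delta:\A\to\M,$ not assumed to be additive, is a \textit{2-local derivation} if on each two-element subset of $\A$ it coincides with some derivation from $\A$ into $\M.$ When $\M=\A$ we speak of maps \textit{on} $\A.$

The notion is due to P.~\v{S}emrl \cite{Sem}, who showed in 1997 that 2-local derivations on $B(H)$ are derivations when $H$ is an infinite-dimensional separable Hilbert space. S.~O.~Kim and J.~S.~Kim \cite{KK} gave a short proof for $M_n(\mathbb{C}),$ and Sh.~Ayupov and K.~Kudaybergenov \cite{AKvN} completed the case of von Neumann algebras. Recently Y.~Tian and J.~Xu \cite{TX} and W.~Huang, J.~Li and S.~Li \cite{HLL} obtained the same conclusion for all $C^\ast$-algebras. On the other hand, non-additive 2-local derivations exist on the algebra of upper triangular complex $2\times 2$-matrices \cite{ZL} and on certain commutative regular algebras \cite{AKA13}.

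Matrix algebras with noncommutative coefficients were treated by Ayupov and Kudaybergenov in \cite{AK}. They proved that 2-local derivations on $M_{2^n}(\A),$ $n\geq 2,$ are derivations if $\A$ is a unital semi-prime Banach algebra all of whose derivations are inner, and they asked whether the norm can be dispensed with \cite[Problem 2.17]{AK}. Two later papers deal with maps from $M_n(\A)$ into $M_n(\M),$ where $n\geq 3$ and $\A$ is again a unital Banach algebra. J.~He, J.~Li, G.~An and W.~Huang \cite{HLAH} assume that all Jordan derivations from $\A$ into $\M$ are inner derivations. Ayupov, Kudaybergenov and A.~Alauadinov \cite{AKA17} assume that Jordan derivations from $\A$ into all bimodules are derivations. For commutative coefficients, results which need no norm and include $n=2$ can be found in \cite{AA, AKA13, HLQ}.

Here we remove all these restrictions: $\A$ may be any unital ring or algebra, in any characteristic, $n\geq 2$ is arbitrary, and so is the bimodule (Theorem~\ref{main}). For algebras without unit the conclusion can fail. Over a field with at least four elements, and so in particular for real and complex algebras, we determine exactly when it holds for maps on $M_n(\A)$ (Theorem~\ref{criterion}). The unital result is deduced from a theorem on algebras with sufficiently many idempotents (Theorem~\ref{idem}), which we apply in Section~3 to semi-prime rings and to $AW^\ast$-algebras.

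The arguments of \cite{AK, AKA17} compute $\Delta(x)$ entry by entry and use the invertibility of elements close to the unit. We study instead the finite differences of $\Delta.$ This reduces the problem to multi-additive maps, for which we use techniques of M.~Bre\v{s}ar \cite{Bre} and of Bre\v{s}ar, W.~S.~Martindale and C.~R.~Miers \cite{BMM}.

\section{2-local derivations on matrix algebras}

We write $[x,y]=xy-yx,$ $x\circ y=xy+yx,$ and $e^\perp=\one-e$ for an idempotent $e$ of a unital algebra. Applying the definition of a 2-local derivation $\Delta$ to the pairs $x,\lambda x$ and $x,x^2,$ we get
\begin{equation}\label{basic}
\Delta(\lambda x)=\lambda\Delta(x)\quad(\lambda\in K),\qquad \Delta(x^2)=x\circ\Delta(x).
\end{equation}

For an algebra $\A,$ let $\A^2$ be the span of all products $xy,$ and let
$$
\Ann(\A)=\{a\in\A: a\A=\A a=0\}.
$$
By $J(\A)$ we denote the ideal generated by the commutators $[e,x],$ where $e,x\in\A$ and $e^2=e.$

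Our two main results are as follows.

\begin{theorem}\label{main}
Let $\A$ be a unital algebra over a commutative unital ring and let $n\geq 2.$ Then every 2-local derivation from $M_n(\A)$ into any $M_n(\A)$-bimodule is a derivation.
\end{theorem}

\begin{theorem}\label{criterion}
Let $\A$ be an algebra, not necessarily unital, over a field with at least four elements, and let $n\geq 2.$ The following conditions are equivalent:
\begin{enumerate}
\item[(i)] every 2-local derivation on $M_n(\A)$ is a derivation;
\item[(ii)] every 2-local derivation on $M_n(\A)$ is additive;
\item[(iii)] $\A^2=\A$ or $\Ann(\A)=0.$
\end{enumerate}
Whether or not they hold, every 2-local derivation on $M_n(\A)$ is additive and satisfies the Leibniz rule modulo $M_n(\Ann(\A)).$
\end{theorem}

Theorem~\ref{main} will follow from a statement which involves no matrix units.

\begin{theorem}\label{idem}
Let $\B$ be an algebra, not necessarily unital, over a commutative unital ring. Put $J=J(\B),$ and let $\M$ be a $\B$-bimodule such that
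\begin{equation}\label{faith}
m\in\M,\quad JmJ=0\quad\Longrightarrow\quad m=0.
\end{equation}
Then every 2-local derivation from $\B$ into $\M$ is a derivation.
\end{theorem}

The proofs have two steps. The first, common to all three theorems, shows that the maps in question are polynomial of degree at most three. The second lowers the degree to one.

In Lemmata~\ref{gen}--\ref{jordan}, $\Q$ is a unital algebra, $\I$ is an ideal of $\Q,$ and $\M$ is a unital $\Q$-bimodule satisfying \eqref{faith} with $J=J(\Q).$ We denote by $N$ the union of the sets $e\Q e^\perp$ over all idempotents $e\in\Q.$ For $a\in e\Q e^\perp$ the element $e+a$ is an idempotent and
\begin{equation}\label{na}
a=[e,a]=(e+a)-e.
\end{equation}
Thus each element of $N$ is both a commutator and a difference of idempotents. The first lemma is a standard observation (cf.~\cite{Bre}).

\begin{lemma}\label{gen}
The ideal $J$ consists of the finite sums of non-empty products of elements of $N.$ Consequently, for $m\in\M$ each of the equalities $NmN=0,$ $Nm=0,$ $mN=0$ implies $m=0.$
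\end{lemma}

\begin{proof}
By \eqref{na} and the equality $[e,q]=eqe^\perp-e^\perp qe,$ the ideal $J$ is generated by $N.$ For $a\in e\Q e^\perp$ and $q\in\Q$ the elements
$$
aq=aqe^\perp+a(e^\perp qe),\qquad qa=eqa+(e^\perp qe)a
$$
lie in $N+NN.$ Hence the sums of products of elements of $N$ already form an ideal. In particular, $NmN=0$ gives $JmJ=0,$ and \eqref{faith} applies.
\end{proof}

For a map $\Phi:\I\to\M$ and $h\in\I$ put $\partial_h\Phi(x)=\Phi(x+h)-\Phi(x).$ The maps $\partial_{h_1}\cdots\partial_{h_d}\Phi$ are the \textit{differences of order $d$} of $\Phi.$ The operators $\partial_h$ commute, and
\begin{equation}\label{cocycle}
\partial_{h+k}\Phi(x)=\partial_h\Phi(x+k)+\partial_k\Phi(x).
\end{equation}
We say that $\Phi$ has \textit{property} (P) if
$$
e^\perp\,\partial_z\Phi(x)\,f^\perp=0\quad\text{for all idempotents } e,f\in\Q \text{ and all } x\in\I,\ z\in e\I f.
$$
Relations of this kind for 2-local derivations occur in \cite[Lemma 2.12]{AK} and \cite[Lemma 3.1]{TX}. Property (P) passes from $\Phi$ to each of its differences. For an additive map $L$ it says that $e^\perp L(exf)f^\perp=0.$

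\begin{lemma}\label{cubic}
If $\Phi:\I\to\M$ has property {\rm (P)}, then all its differences of order four vanish.
\end{lemma}

\begin{proof}
Fix $a,b\in N,$ and choose idempotents $e,f$ with $a\in e\Q e^\perp$ and $b\in f^\perp\Q f.$ Call a quadruple $(h_1,h_2,h_3,h_4)$ of elements of $\I$ \textit{null} if for every $x\in\I$ the element
$$
w=\partial_{h_1}\partial_{h_2}\partial_{h_3}\partial_{h_4}\Phi(x)
$$
satisfies $awb=0.$ By Lemma~\ref{gen} it is enough to show that all quadruples are null. The order of the entries is immaterial. Moreover, by \eqref{cocycle} we may split any entry into a sum and treat the summands separately.

Put
$$
u_0=a,\quad u_1=e,\quad u_2=e+a,\qquad v_0=b,\quad v_1=f,\quad v_2=f+b.
$$
The elements $u_1,u_2,v_1,v_2$ are idempotents, and $u_1u_2=u_2,$ $u_2u_1=u_1,$ $v_1v_2=v_1,$ $v_2v_1=v_2.$ We may therefore define
$$
X_0=u_1\I=u_2\I,\quad X_i=u_i^\perp\I,\qquad Y_0=\I v_1=\I v_2,\quad Y_j=\I v_j^\perp\qquad(i,j=1,2).
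$$
Let $Z_{i,j}=X_i\cap Y_j$ for $0\leq i,j\leq 2.$ The Peirce decompositions with respect to $u_i$ on the left and $v_j$ on the right give
\begin{equation}\label{split}
X_0=Z_{0,0}+Z_{0,j},\quad Y_0=Z_{0,0}+Z_{i,0},\quad \I=X_0+Y_0+Z_{i,j}\qquad(i,j=1,2).
\end{equation}
Write $w_{i,j}=u_iwv_j,$ so that $w_{0,0}=awb.$ Since $a=ae^\perp$ and $b=f^\perp b,$ property (P) shows that, for $0\leq i,j\leq 2,$
$$
w_{i,j}=0\quad\text{whenever some entry of the quadruple lies in } Z_{i,j}.
$$
In particular, a quadruple with an entry in $Z_{0,0}$ is null. We now consider four cases, using each time \eqref{split} and the equalities $u_0=u_2-u_1,$ $v_0=v_2-v_1.$

Case 1. Two entries lie in $X_0,$ or two entries lie in $Y_0.$ If $h_1,h_2\in X_0,$ we discard their components in $Z_{0,0}$ and assume that $h_1\in Z_{0,1},$ $h_2\in Z_{0,2}.$ Then $w_{0,0}=w_{0,2}-w_{0,1}=0.$ If $h_1,h_2\in Y_0,$ we assume that $h_1\in Z_{1,0},$ $h_2\in Z_{2,0},$ and get $w_{0,0}=w_{2,0}-w_{1,0}=0.$

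Case 2. Let $h_1\in X_0$ and $h_2\in Y_0.$ We may assume that $h_1\in Z_{0,1},$ $h_2\in Z_{1,0}.$ By Case~1 the components of $h_3,h_4$ in $X_0$ and in $Y_0$ can be discarded, so we may also assume that $h_3\in Z_{1,1},$ $h_4\in Z_{2,2}.$ Then
$$
w_{0,0}=w_{2,2}-w_{1,1}-w_{0,1}-w_{1,0}=0.
$$

Case 3. Let $h_1$ lie in $X_0$ or in $Y_0.$ By Cases 1 and 2 the components of the other entries in $X_0$ and in $Y_0$ can be discarded. If $h_1\in X_0,$ we assume that $h_1\in Z_{0,1},$ $h_2\in Z_{1,2},$ $h_3\in Z_{2,2},$ and obtain
$$
w_{0,0}=w_{2,2}-w_{1,2}-w_{0,1}=0.
$$
If $h_1\in Y_0,$ we use $Z_{1,0},$ $Z_{2,1},$ $Z_{2,2}$ and the equality $w_{0,0}=w_{2,2}-w_{2,1}-w_{1,0}.$

Case 4. Let the entries be arbitrary. By Case~3 we may assume that they lie in $Z_{1,1},$ $Z_{1,2},$ $Z_{2,1},$ $Z_{2,2},$ respectively. Then $w_{0,0}=w_{2,2}-w_{2,1}-w_{1,2}+w_{1,1}=0.$
\end{proof}

Suppose that $\Phi$ has property (P) and that its differences of order $d+1$ vanish, where $d\geq 1.$ Then
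$$
T(h_1,\ldots,h_d)=\partial_{h_1}\cdots\partial_{h_d}\Phi(x)
$$
does not depend on $x.$ We call $T$ the \textit{form of order $d$} of $\Phi.$ It is symmetric, it is additive in each variable by \eqref{cocycle}, and it has property (P) in each variable. So we need to understand additive maps with this property. The next lemma adapts Bre\v{s}ar's argument for local derivations \cite{Bre}.

\begin{lemma}\label{additive}
Let $L:\I\to\M$ be an additive map with property {\rm (P)}. Then
\begin{equation}\label{gender}
L(pxq)=L(px)q+pL(xq)-pL(x)q\qquad(p,q\in\Q,\ x\in\I).
\end{equation}
\end{lemma}

\begin{proof}
Let $G(p,x,q)$ be the left side of \eqref{gender} minus the right side. If $e,f$ are idempotents, the four corners of $g=G(e,x,f)$ are
\begin{align*}
e^\perp gf^\perp&=e^\perp L(exf)f^\perp, & egf^\perp&=-eL(e^\perp xf)f^\perp,\\
e^\perp gf&=-e^\perp L(exf^\perp)f, & egf&=eL(e^\perp xf^\perp)f.
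\end{align*}
They vanish by (P), so $G(e,x,f)=0.$ Expanding the definition, we also find
\begin{align}
G(pp',x,q)&=G(p,p'x,q)+pG(p',x,q),\label{gleft}\\
G(p,x,qq')&=G(p,xq,q')+G(p,x,q)q'.\label{gright}
\end{align}
Fix an idempotent $f.$ By \eqref{gleft}, the elements $p$ such that $G(p,x,f)=0$ for all $x$ form a subring. It contains the idempotents, and therefore contains $J,$ by \eqref{na} and Lemma~\ref{gen}. For $a\in N$ and $p\in\Q$ we get
$$
aG(p,x,f)=G(ap,x,f)-G(a,px,f)=0,
$$
whence $G(p,x,f)=0.$ Now fix $p\in\Q.$ By \eqref{gright}, the elements $q$ such that $G(p,x,q)=0$ for all $x$ form a subring, which again contains $J.$ Hence $G(p,x,q)a=G(p,x,qa)-G(p,xq,a)=0$ for all $q\in\Q$ and $a\in N,$ and so $G=0.$
\end{proof}

The following lemma replaces the assumptions on Jordan derivations made in \cite{AKA17, HLAH}.

\begin{lemma}\label{jordan}
Let $L:\I\to\M$ be an additive map with property {\rm (P)} such that $L(x^2)=x\circ L(x)$ for all $x\in\I.$ Then $L$ satisfies the Leibniz rule.
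\end{lemma}

\begin{proof}
Put $C(x,y)=L(xy)-L(x)y-xL(y).$ Formula \eqref{gender} with $q=y$ gives $C(px,y)=pC(x,y)$ for $p\in\Q.$ Since $C$ is biadditive and $C(x,x)=0,$ we have $C(x,y)=-C(y,x).$ Hence $C(x,py)=pC(x,y)$ as well, and therefore
$$
pqC(x,y)=C(px,qy)=qpC(x,y)\qquad(p,q\in\Q).
$$
As $N$ consists of commutators, $NC(x,y)=0.$ By Lemma~\ref{gen}, $C=0.$
\end{proof}

\subsection{The unital case}

In Lemmata~\ref{bider}--\ref{linear} we keep the assumptions on $\Q$ and $\M,$ take $\I=\Q,$ and fix a 2-local derivation $\Delta:\Q\to\M.$

For $x,z\in\Q$ there is a derivation $D$ agreeing with $\Delta$ at $x$ and $x+z,$ so that $\partial_z\Delta(x)=D(z).$ If $z=ezf$ for idempotents $e,f,$ then
$$
e^\perp D(z)f^\perp=e^\perp\bigl(D(e)zf+eD(z)f+ezD(f)\bigr)f^\perp=0.
$$
Thus $\Delta$ has property (P). Also $\partial_{\one}\Delta=0,$ because $D(\one)=0.$ Consequently, if the differences of order $d+1$ of $\Delta$ vanish, its form of order $d$ is zero as soon as one argument equals $\one.$ Formula \eqref{gender} with $x=\one$ then shows that \textit{this form satisfies the Leibniz rule in each variable.}

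By a \textit{biderivation} we mean a biadditive map $\Q\times\Q\to\M$ which satisfies the Leibniz rule in each variable. Identity \eqref{bmm} below comes from \cite{BMM}.

\begin{lemma}\label{bider}
Every biderivation $B$ satisfies
\begin{equation}\label{bmm}
B(x,y)\,w\,[u,v]=[x,y]\,w\,B(u,v)\qquad(x,y,u,v,w\in\Q).
\end{equation}
In particular, if $p\in\Q$ and $p[x,y]=0,$ then $pB(x,y)=0.$
\end{lemma}

\begin{proof}
Expanding $B(xu,yv)$ in the two possible orders and comparing, we obtain $B(x,y)[u,v]=[x,y]B(u,v).$ Replace $u$ by $wu$ and cancel the equal terms $B(x,y)[w,v]u$ and $[x,y]B(w,v)u.$ This gives \eqref{bmm}. If $p[x,y]=0,$ then $pB(x,y)[u,v]=0$ for all $u,v.$ Hence $pB(x,y)N=0,$ and Lemma~\ref{gen} applies.
\end{proof}

\begin{lemma}\label{quadratic}
All differences of order three of $\Delta$ vanish.
\end{lemma}

\begin{proof}
By Lemma~\ref{cubic} the form $T$ of order three of $\Delta$ is defined. When any one of its variables is fixed, it is a biderivation in the other two.

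Let $e$ be an idempotent, $a\in e\Q e^\perp$ and $z\in\Q.$ Put $z_1=eze^\perp$ and $z_2=z-z_1.$ Then
$$
[a,z_1]=0,\qquad e^\perp[e,a]=0,\qquad e[e,z_2]=ez_2e^\perp=0.
$$
By Lemma~\ref{bider} these equalities give, respectively,
$$
T(e,a,z_1)=0,\qquad e^\perp T(e,a,z_2)=0,\qquad eT(e,a,z_2)=0.
$$
Hence $T(e,a,z)=0.$ Now \eqref{bmm} yields
$$
aT(u,v,z)=[e,a]T(u,v,z)=T(e,a,z)[u,v]=0
$$
for all $u,v\in\Q.$ Thus $NT(u,v,z)=0,$ and so $T=0.$
\end{proof}

\begin{lemma}\label{linear}
$\Delta$ is a derivation.
\end{lemma}

\begin{proof}
By Lemma~\ref{quadratic} the form of order two of $\Delta$ is defined. It is the symmetric biderivation
$$
B(x,y)=\Delta(x+y)-\Delta(x)-\Delta(y).
$$
In view of \eqref{basic} and Lemma~\ref{jordan}, we only have to prove that $B=0.$ Consider the two-sided ideal
$$
\R=\{p\in\Q: pwB(u,v)=0\text{ for all }u,v,w\in\Q\}.
$$
By \eqref{bmm}, for all $p,q,x,y\in\Q,$
\begin{equation}\label{transfer}
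pB(x,y)q=0\quad\Longrightarrow\quad p[x,y]q\in\R.
\end{equation}
Fix an idempotent $e$ and an element $a\in e\Q e^\perp.$ We shall show that $a[u,v]\in\R$ for all $u,v\in\Q.$

If $exe=0,$ then applying to this equality a derivation which agrees with $\Delta$ at $e$ and $x$ we get
$$
e\Delta(x)e=-\Delta(e)xe-ex\Delta(e).
$$
So $x\mapsto e\Delta(x)e$ is additive on the group $\{x:exe=0\}.$ This group contains $a$ and $b=e^\perp qe$ for every $q\in\Q.$ Hence $eB(a,b)e=0.$ Since $e[a,b]e=aqe,$ implication \eqref{transfer} gives
\begin{equation}\label{first}
a\Q e\subseteq\R.
\end{equation}

Next take $h_1,\ldots,h_4\in\Q$ and put $h_S=\sum_{i\in S}h_i$ for $S\subseteq\{1,2,3,4\}.$ The square $h_S^2$ is the sum of the elements $h_i^2$ and $h_i\circ h_j,$ $i<j,$ with indices in $S.$ Expand both sides of the equality $\Delta(h_S^2)=h_S\circ\Delta(h_S)$ by the formula
$$
\Delta\Bigl(\sum_k t_k\Bigr)=\sum_k\Delta(t_k)+\sum_{k<l}B(t_k,t_l),
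$$
multiply by $(-1)^{|S|},$ and sum over $S.$ Only the terms which involve all four indices survive. The right side has no such terms, and so
$$
B(h_1\circ h_2,h_3\circ h_4)+B(h_1\circ h_3,h_2\circ h_4)+B(h_1\circ h_4,h_2\circ h_3)=0.
$$
Substitute $(h_1,h_2,h_3,h_4)=(e,a,x,y),$ where $x,y\in e^\perp\Q e^\perp.$ Since $e\circ a=a$ and $e\circ x=e\circ y=0,$ we obtain $B(a,x\circ y)=0.$ By \eqref{transfer}, $a(x\circ y)=[a,x\circ y]\in\R.$ The choice $x=y=e^\perp$ shows that $2a\in\R.$ Therefore
\begin{equation}\label{second}
a[x,y]=a(x\circ y)-2ayx\in\R\qquad(x,y\in e^\perp\Q e^\perp).
\end{equation}

Finally, let $u,v\in\Q$ be arbitrary, and put $x=e^\perp ue^\perp,$ $y=e^\perp ve^\perp.$ By \eqref{first},
$$
auv-axy=(aue)v+a(ue^\perp v)e\in\R,
$$
and likewise $avu-ayx\in\R.$ Together with \eqref{second} this gives $a[u,v]\in\R.$

It follows that $aa'B(u,v)=0$ for all $a,a'\in N$ and $u,v\in\Q.$ Two applications of Lemma~\ref{gen} give $B=0.$
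\end{proof}

\begin{proof}[Proof of Theorem~\ref{idem}]
Let $\Q=K\one\oplus\B$ be obtained from $\B$ by adjoining a new unit, and let this unit act on $\M$ as the identity on both sides. Since $J(\B)\subseteq J(\Q),$ condition \eqref{faith} holds for $\Q.$ Each derivation $D:\B\to\M$ extends to the derivation $\lambda\one+x\mapsto D(x)$ of $\Q.$ Hence, if $\Delta:\B\to\M$ is a 2-local derivation, so is the map $\lambda\one+x\mapsto\Delta(x).$ By Lemma~\ref{linear} this map is a derivation, and so is its restriction $\Delta.$
\end{proof}

\begin{corollary}\label{full}
Let $\B$ be a unital algebra with $J(\B)=\B.$ Then every 2-local derivation $\Delta$ from $\B$ into any $\B$-bimodule $\M$ is a derivation.
\end{corollary}

\begin{proof}
The bimodule $\M$ is a direct sum of four sub-bimodules, on each of which $\one$ acts from either side as the identity or as zero. The components of $\Delta$ are 2-local derivations, so the summands can be treated separately. A unital bimodule satisfies \eqref{faith}, because $\one\in J(\B),$ and Theorem~\ref{idem} applies. If the right action is zero, every derivation satisfies $D(x)=xD(\one).$ Using the pair $x,\one$ we get $\Delta(x)=x\Delta(\one),$ and this map is a derivation. If the left action is zero, then in the same way $\Delta(x)=\Delta(\one)x$ is a derivation.
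\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $e_{i,j}$ be the matrix units. For $i\neq j$ we have $e_{i,j}=[e_{i,i},e_{i,j}]$ and $e_{i,i}=e_{i,j}e_{j,i}.$ Since $n\geq 2,$ the ideal $J(M_n(\A))$ contains every $e_{i,i},$ and hence the unit. It remains to apply Corollary~\ref{full}.
\end{proof}

The restriction $n\geq 2$ is necessary. For $n=1$ the assertion fails for a unital Banach algebra, by the example in \cite{ZL}, and for a unital semi-prime algebra, by the examples in \cite{AKA13}.

\subsection{The case of arbitrary coefficient algebras}

In this subsection $K$ is a field with at least four elements, $\A$ is a $K$-algebra, $n\geq 2,$ and
$$
\Q=M_n(K\one\oplus\A),\qquad \I=M_n(\A),\qquad \I_0=\Ann(\I)=M_n(\Ann(\A)).
$$
Both $\I$ and $\I_0$ are ideals of $\Q.$ We have just seen that $J(\Q)=\Q,$ so Lemmata~\ref{gen}--\ref{jordan} hold for every unital $\Q$-bimodule.

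\begin{lemma}\label{homog}
Let $\M$ be a unital $\Q$-bimodule. If a map $\Phi:\I\to\M$ has property {\rm (P)} and satisfies the identities \eqref{basic}, then $\Phi$ is a derivation.
\end{lemma}

\begin{proof}
Let $d\geq 0$ be the least integer such that the differences of order $d+1$ of $\Phi$ vanish. By Lemma~\ref{cubic}, $d\leq 3.$ Suppose that $d\geq 2,$ and let $T\neq 0$ be the form of order $d.$

We first check that $T$ is $K$-multilinear. Fix $\lambda\in K$ and $h\in\I,$ and put
$$
S(x,y)=T(\lambda x,y,h)-\lambda T(x,y,h),
$$
where $h$ is omitted if $d=2.$ Apply \eqref{gender} in the first variable of $T,$ once with $q=\lambda\one$ and once with $p=\lambda\one.$ This gives $S(px,y)=pS(x,y)$ and $S(xq,y)=S(x,y)q$ for all $p,q\in\Q.$ If $y\in e_{i,i}\I e_{j,j},$ property (P) in the second variable yields
$$
e_{i,i}^\perp\,pS(x,y)q\,e_{j,j}^\perp=e_{i,i}^\perp S(pxq,y)e_{j,j}^\perp=0\qquad(p,q\in\Q).
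$$
Since $n\geq 2,$ each of $e_{i,i}^\perp$ and $e_{j,j}^\perp$ generates $\Q$ as an ideal, and so $S(x,y)=0.$ By additivity in $y$ we get $S=0.$ Being symmetric, $T$ is therefore $K$-multilinear.

On the other hand, the homogeneity of $\Phi$ gives
$$
T(\lambda h_1,\ldots,\lambda h_d)=\partial_{\lambda h_1}\cdots\partial_{\lambda h_d}\Phi(0)=\lambda T(h_1,\ldots,h_d).
$$
Thus $\lambda^d=\lambda$ for all $\lambda\in K.$ This is impossible, since $d\in\{2,3\}$ and $K$ has at least four elements.

So $d\leq 1.$ As $\Phi(0)=0,$ the map $\Phi$ is additive, and Lemma~\ref{jordan} gives the Leibniz rule.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Let $\Delta$ be a 2-local derivation on $\I.$ Take idempotents $e,f\in\Q$ and elements $x\in\I,$ $z\in e\I f.$ If $D$ is a derivation on $\I$ which agrees with $\Delta$ at $x$ and $x+z,$ then
$$
m:=e^\perp\,\partial_z\Delta(x)\,f^\perp=e^\perp D(z)f^\perp.
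$$
For $y\in\I$ the elements $ye^\perp$ and $f^\perp y$ belong to $\I.$ Since $e^\perp z=zf^\perp=0,$ the Leibniz rule gives
$$
0=D\bigl((ye^\perp)z\bigr)f^\perp=ym,\qquad 0=e^\perp D\bigl(z(f^\perp y)\bigr)=my.
$$
Hence $m\in\I_0.$ So the composition of $\Delta$ with the quotient map $\I\to\I/\I_0$ has property (P), and by Lemma~\ref{homog} it is a derivation. This proves the last assertion of the theorem.

(iii)$\Rightarrow$(i). If $\Ann(\A)=0,$ then $\I_0=0$ and there is nothing more to prove. If $\A^2=\A,$ then $\I^2=\I,$ so the element $z$ above is a sum of products $(es)(tf)$ with $s,t\in\I.$ For each of them
$$
e^\perp D\bigl((es)(tf)\bigr)f^\perp=e^\perp\bigl(D(es)tf+esD(tf)\bigr)f^\perp=0.
$$
Thus $m=0,$ that is, $\Delta$ itself has property (P). Now apply Lemma~\ref{homog} with $\M=\I.$

(i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii). We use the construction from \cite{AKO}. Suppose that $\A^2\neq\A$ and $\Ann(\A)\neq 0.$ Then $\dim\I/\I^2\geq n^2,$ so there is a linear surjection $\pi:\I\to K^2$ vanishing on $\I^2.$ Choose a nonzero $c\in\I_0.$ For every linear functional $\psi$ on $K^2,$ the map $x\mapsto\psi(\pi(x))c$ is a derivation, since both sides of the Leibniz rule are zero. Define $\varphi:K^2\to K$ by
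$$
\varphi(s,0)=s,\qquad \varphi(s,t)=0\quad\text{for }t\neq 0.
$$
This function is homogeneous, so at any two vectors it agrees with some linear functional. Hence $x\mapsto\varphi(\pi(x))c$ is a 2-local derivation on $\I.$ It is not additive, because $\varphi(1,1)+\varphi(0,-1)\neq\varphi(1,0).$
\end{proof}

Theorem~\ref{main} has no restriction on the scalars, but our proof of Theorem~\ref{criterion} does not cover the fields with two and three elements. The size of the field was needed only at the end of Lemma~\ref{homog}.

\begin{problem}
Does condition {\rm (iii)} of Theorem~\ref{criterion} imply {\rm (i)} over every field, in particular over the field with two elements?
\end{problem}

\section{Applications to semi-prime rings and $AW^\ast$-algebras}

We now use Theorem~\ref{idem} for algebras which need not be matrix algebras. The ring of scalars is again arbitrary. Note first that Corollary~\ref{full} applies to every simple unital algebra with an idempotent other than $0$ and $\one.$

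\begin{theorem}\label{semiprime}
Let $\A$ be a semi-prime algebra and let $\A_0=\{m\in\A: J(\A)m=0\}.$ Then every 2-local derivation $\Delta$ on $\A$ is additive and satisfies the Leibniz rule modulo $\A_0.$ In particular, $\Delta$ is a derivation in each of the following cases:
\begin{enumerate}
\item[(a)] $\A$ is prime and has a nonzero idempotent which is not its identity element;
\item[(b)] $\A$ is von Neumann regular and each of its nonzero ideals contains a nonzero nilpotent element.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $J=J(\A).$ The set $\A_0$ is an ideal, and the ideal $J\cap\A_0$ has square zero. Hence $J\cap\A_0=0.$ If $JmJ\subseteq\A_0,$ then $JmJ=0.$ In this case the left ideal $Jm$ has square zero, and so $m\in\A_0.$ Thus the bimodule $\A/\A_0$ satisfies \eqref{faith}. By Theorem~\ref{idem} the composition of $\Delta$ with the quotient map is a derivation.

In case (a) the given idempotent is not central, so $J\neq 0,$ and $\A_0=0$ by primeness.

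In case (b), let $z^2=0.$ Choose $y$ with $zyz=z.$ Then $zy$ is an idempotent and $z=[zy,z]\in J.$ Since $J\cap\A_0=0,$ the ideal $\A_0$ has no nonzero elements of square zero, and hence no nonzero nilpotent elements. Therefore $\A_0=0.$
\end{proof}

In \cite{AKA17} it is shown that 2-local derivations are derivations on every algebra lying between a von Neumann algebra without abelian direct summands and its algebra of locally measurable operators. The next theorem shows that the larger algebra and the bimodule can both be arbitrary.

\begin{theorem}\label{aw}
Let $\A$ be an $AW^\ast$-algebra without nonzero abelian direct summands, and let $\B$ be a unital ring or algebra which contains $\A$ as a subring with the same unit. Then every 2-local derivation from $\B$ into any $\B$-bimodule is a derivation.
\end{theorem}

\begin{proof}
We use three standard facts about $AW^\ast$-algebras (see \cite{Ber, Kap}). Equivalence of projections is additive over arbitrary orthogonal families. A non-abelian projection majorizes two nonzero orthogonal equivalent projections. An abelian projection is equivalent to a subprojection of any projection with central cover $\one.$

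Choose a maximal family of pairs of nonzero projections $e_\alpha\sim f_\alpha$ in $\A$ such that all the projections involved are mutually orthogonal. Then $e=\sup e_\alpha$ and $f=\sup f_\alpha$ are orthogonal and equivalent, and by maximality $g=\one-e-f$ is abelian. A central projection orthogonal to $e$ is also orthogonal to $f.$ It therefore lies under $g,$ is abelian, and so is zero. Thus $e$ has central cover $\one,$ and $g\sim e_0$ for some $e_0\leq e.$

Let $p,q\in\A$ be orthogonal projections with $p=v^\ast v$ and $q=vv^\ast.$ Then $v=[q,v]\in J(\B),$ whence $p,q\in J(\B).$ Applying this to the pairs $e,f$ and $g,e_0,$ we get $\one=e+f+g\in J(\B).$ The assertion now follows from Corollary~\ref{full}.
\end{proof}

\end{document}
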